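\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pa}[1]{\widehat{#1}}
\DeclareMathOperator{\cnt}{count}
\DeclareMathOperator{\place}{place}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\lca}{lca}

\title{Dynamic smooth quadtrees without layers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hoog, Khramtcova and L\"offler proved that a quadtree in $\R^d$ can be kept
smooth in worst-case constant time per \emph{split} or \emph{merge}. We give a short
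proof of a stronger statement. Split every cell that touches an equally large split
cell of the input tree. The result is already $2$-smooth, and one counter per cell
maintains it in $\Oh(d\,6^d)$ time. The earlier bounds were $2^{d+1}$ for the
smoothness and $\Oh((2d)^d)$ for the time.

The same idea handles compressed quadtrees, and insertions and deletions of points, in
$2^{\Oh(d)}$ time. Here we assume that aligned cells can be computed, and that a new
point comes with a finger into both the input tree and its smooth extension. We do not
recover the original claim that the floor function can be avoided, which a recent
survey no longer counts as established.
\end{abstract}

\section{Introduction}

A quadtree cuts a cube into $2^d$ cubes of half the size, and continues recursively
wherever more detail is wanted. It is a standard tool for meshing, point location and
proximity problems; the books of Samet~\cite{Samet} and Har-Peled~\cite{HP} give an
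overview.

\paragraph*{Smoothness under updates}

In a \emph{smooth} (or \emph{balanced}) quadtree, adjacent leaves have similar sizes.
Every quadtree has a smallest $2$-smooth refinement, and it has linear
size~\cite{BEG,Moore,BCKO}. This refinement is unstable: one split in the input can
force an arbitrarily long cascade of further splits. Bennett and Yap~\cite{BY} showed
that the cascades have constant amortized length. L\"offler, Simons and
Strash~\cite{LSS} proposed to stop them by asking less smoothness of the added cells
than of the \emph{true} cells of the input.

Van der Hoog, Khramtcova and L\"offler~\cite{HKL} turned this proposal into a theorem.
For a quadtree $T_1$ subject to splits and merges, they maintain a $2^{d+1}$-smooth
refinement of linear size, in which the true cells are $2$-smooth, in $\Oh((2d)^d)$
worst-case time per update. Their refinement has $d+1$ layers, and layer $j$ is
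$2^j$-smooth. An analysis of chains of cells shows that no further layer is needed,
and a recursive procedure moves cells between the layers. They then extend the theorem
to compressed quadtrees and to point sets.

\paragraph*{Contribution}

We prove their theorem without layers, chains or recursion. The classical size bound
for smooth quadtrees rests on the fact that balancing only splits cells that touch an
equally large split cell of $T_1$; see Moore~\cite{Moore} and the proof
of~\cite[Theorem~14.4]{BCKO}. We split \emph{all} such cells, needed or not. In
Section~\ref{sec:static} we observe that the resulting tree is itself $2$-smooth.
Whether it splits a cell depends on only $3^d$ cells of the input, so counters suffice
to maintain it (Section~\ref{sec:dynamic}). These two sections are the whole proof of
the main result, Theorem~\ref{thm:main}, in every dimension. Padding a refined region
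with a buffer is also common in adaptive mesh refinement~\cite{BC}, but we are not
aware of its use for worst-case update bounds.

Section~\ref{sec:compression} treats compressed quadtrees and point sets with a slightly
wider buffer, borrowing the idea of \emph{supporting roots} from~\cite{HKL}. As
in~\cite[Section~6]{HKL}, the cells there are aligned. For point sets we prove less
than~\cite{HKL} announce, in two respects: we keep the floor function, and an
insertion uses two fingers rather than one. Section~\ref{sec:alignment} explains both.
For completeness, Appendix~\ref{app:layers} gives a short proof that the layered tree
is smooth. Nothing else depends on it.

\paragraph*{Implications}

Our uncompressed tree satisfies the usual $2:1$ condition, even for leaves that meet
only in a corner. It can therefore be passed directly to algorithms that expect a
balanced quadtree. Both of our structures support moving to a neighboring cell in
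constant time, which is what the applications in~\cite[Section~8]{HKL} use smoothness
for.

\section{Preliminaries.}
\label{sec:prelim}

The root is $R=[0,1)^d$. A \textbf{cell} is a cube $C=2^{-k}(x+[0,1)^d)\subseteq R$
with $k\ge0$ an integer and $x\in\mathbb{Z}^d$. Its \textbf{size} is $|C|=2^{-k}$ and
its \textbf{index} is $x$. For $C\neq R$, the \textbf{parent} $\pa C$ has size $2|C|$
and index $\lfloor x/2\rfloor$. Any two cells are nested or disjoint.

\begin{definition}[Quadtree]
A \textbf{quadtree} is given by a finite set of \textbf{split cells} that is closed
under taking parents. It consists of $R$ and the children of the split cells. Those of
its cells that are not split are its \textbf{leaves}.
\end{definition}

\begin{definition}[Touching, smoothness]
Two cells \textbf{touch} if their closures meet. They are \textbf{neighbors} if they
are disjoint and their closures meet in a $(d-1)$-dimensional set. A cell $C$ of a
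quadtree is \textbf{$c$-smooth} if no neighboring leaf is larger than $c|C|$. A
quadtree is $c$-smooth if all its cells are.
\end{definition}

We write $N(C)$ for the set of cells of size $|C|$ that touch $C$, including $C$
itself. These are the at most $3^d$ cells of that size whose index differs from that of
$C$ by at most $1$ in each coordinate.

\begin{observation}
\label{obs:criterion}
If a quadtree contains all cells of $N(D)$, then no leaf that touches $D$ is larger
than $D$. In particular, $D$ and its children (if present) are $2$-smooth.
\end{observation}

\begin{proof}
A larger leaf that touches $D$ would strictly contain a cell of $N(D)$.
\end{proof}

\begin{definition}[Compression]
Let $\alpha\ge2$. An \textbf{$\alpha$-compressed quadtree} may also have
\textbf{compressed nodes}. Such a node $X$ has a \textbf{link} to a single split cell
inside $X$ of size at most $|X|/\alpha$. Removing the links leaves the
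\textbf{components} of the tree. The tree \textbf{stores} a point set $P\subset R$ if
every point lies in a leaf and no leaf contains two points.
\end{definition}

\subsection{Operations.}

The user controls a \textbf{true tree} $T_1$, whose set of split cells we call $I$. We
maintain an \textbf{extended tree} $T^*$ that contains it. A \textbf{split} adds a leaf
of $T_1$ to $I$. In a compressed tree, \textbf{inserting a component} adds one split
cell inside a leaf or on a link, and \textbf{upgrowing} adds the parent of the root of
a component. The inverse operations are \textbf{merge}, \textbf{deleting a component}
and \textbf{downgrowing}. Each of the six adds one cell to $I$ or removes one.
Table~\ref{tab:ops} lists the running times. We work with records of $2^{\Oh(d)}$
fields, each accessible in constant time.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Operation} & \textbf{Stated in \cite{HKL}} & \textbf{Here}\\ \hline
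I. Split, merge (uncompressed) & $\Oh((2d)^d)$ & $\Oh(d\,6^d)$\\ \hline
II. Insert or delete a component & $\Oh(d^2(6d)^d)$ & $2^{\Oh(d)}$\\
\phantom{II.} Upgrowing, downgrowing & $\Oh(d^2(6d)^d\log\alpha)$ & $2^{\Oh(d)}$\\ \hline
III. Insert a located point, delete a point & $\Oh(d^2(6d)^d\log\alpha)$
  & $2^{\Oh(d)}\log\alpha$\\ \hline\hline
Smoothness of $T^*$ & $2^{d+1}$ & $2$\\ \hline
\end{tabular}
\caption{Worst-case bounds. The assumptions behind row III differ; see
Section~\ref{sec:alignment}.}
\label{tab:ops}
\end{table}

\section{Static uncompressed smooth quadtrees in $\R^d$.}
\label{sec:static}

Let $T_1$ be an uncompressed quadtree with $n$ cells.

\begin{definition}[Extended tree]
The split cells of $T^*$ are $I^*=\bigcup_{C\in I}N(C)$.
\end{definition}

\begin{lemma}
\label{lem:static}
$T^*$ is a $2$-smooth quadtree that contains $T_1$ and has at most $3^dn$ cells.
\end{lemma}

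\begin{proof}
Let $D\in I^*\setminus\{R\}$, say $D\in N(C)$ with $C\in I$, and let $E\in N(D)$. The
indices of $C$ and $E$ differ by at most $2$ in each coordinate. For integers $x,y$,
\[
|x-y|\le2\quad\Longrightarrow\quad
\bigl|\lfloor x/2\rfloor-\lfloor y/2\rfloor\bigr|\le1 .
\]
Hence $\pa E\in N(\pa C)$. Since $\pa C\in I$, it follows that $\pa E\in I^*$.

Taking $E=D$ shows that $I^*$ is closed under parents, so $T^*$ is a quadtree. Letting
$E$ vary shows that $T^*$ contains $N(D)$ for every split cell $D$ (for $D=R$ this is
trivial). By Observation~\ref{obs:criterion}, $T^*$ is $2$-smooth. Finally,
$I\subseteq I^*$, and $T^*$ has $1+2^d|I^*|\le3^d(1+2^d|I|)=3^dn$ cells.
\end{proof}

\section{Dynamic quadtrees.}
\label{sec:dynamic}

Each cell $D$ of $T^*$ has pointers to its parent and children, and \textbf{level
pointers} to its at most $2d$ neighbors of the same size in $T^*$. It also stores
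whether $D\in I$, and the number
\[
\cnt(D)=|N(D)\cap I| .
\]
Thus $D\in I^*$ exactly when $\cnt(D)>0$. Algorithm~\ref{alg:update} handles a split of
$C$ with $\delta=+1$, and a merge of the children of $C$ with $\delta=-1$.

\begin{algorithm}[ht]
\caption{Updating $T^*$ when $C$ enters or leaves $I$.}
\label{alg:update}
\begin{algorithmic}[1]
\For{$D\in N(C)$}
  \State $\cnt(D)\gets\cnt(D)+\delta$
  \If{$\cnt(D)$ rose to $1$}
     create the children of $D$, with count $0$
  \EndIf
  \If{$\cnt(D)$ fell to $0$}
     delete the children of $D$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Let $T_1$ be an uncompressed quadtree in $\R^d$ with $n$ cells. On a pointer machine we
can maintain a $2$-smooth quadtree $T^*\supseteq T_1$ with at most $3^dn$ cells,
together with its level pointers, in $\Oh(d\,6^d)$ worst-case time per split or merge
in $T_1$. Each update splits or merges at most $3^d$ cells of $T^*$.
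\end{theorem}

\begin{proof}
All cells of $N(C)$ are present in $T^*$: either $C=R$, or their parents lie in
$N(\pa C)\subseteq I^*$. They form a box in the grid, so we can visit them from $C$
along level pointers.

No other cell changes its count, so the algorithm splits or merges exactly the cells
that enter or leave $I^*$. By Lemma~\ref{lem:static}, $I^*$ is closed under parents
both before and after the update. Hence the children of a cell that enters or leaves
$I^*$ are not in $I^*$. They are leaves with count $0$, as the algorithm assumes.

A level pointer of a child of $D$ leads to a child of $D$ or to a child of a neighbor
of $D$. So when a child is created or deleted, we can set or clear each of its level
pointers, in both directions, in constant time. In total we spend $\Oh(d)$ time on each
of at most $3^d\cdot2^d$ cells.
\end{proof}

\begin{remark}[A sparser tree]
The size bound stated in~\cite{HKL} is $\Oh(d\,2^dn)$. To improve on this as well,
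replace $N(C)$ in the definition of $I^*$ by $C$ and the at most $2^d$ cells of size
$2|C|$ that touch $C$. One of these is $\pa C$, so the tree has at most $2^dn$ cells.
Parents of touching cells touch, so the set is again closed under parents. For $C\in I$
the tree contains $N(C)$, so true cells are $2$-smooth. Now let $D$ be one of the
larger cells split for $C$, and let a cell $E$ of size $8|C|$ touch $D$. Along each
axis, the gap between $E$ and the grandparent of $C$ is at most $2|C|$ and a multiple
of $4|C|$, hence zero. So $E$ is split, and the children of $D$ are $4$-smooth.
Counters maintain this tree as above, in $\Oh(d\,4^d)$ time.
\end{remark}

\section{Compression.}
\label{sec:compression}

Now let $T_1$ be compressed, and keep $R$ split at all times. We write $\lca$ for the
smallest cell that contains two given cells or distinct points. The set $I$ is no
longer closed under parents, but it is closed under $\lca$. In this section we assume
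that parents and $\lca$ can be computed from coordinates in $\Oh(d)$ time. This is the
usual model for aligned compressed quadtrees~\cite[Chapter~2]{HP}.

We describe $T^*$ by a set $S$ of split cells, and store only these cells and their
children. Splitting all their ancestors as well gives an uncompressed quadtree, the
\textbf{virtual tree}. As in~\cite[Section~6]{HKL}, smoothness is required of the
stored cells and is measured in the virtual tree. In particular, it must hold across
the boundaries of components.

\subsection{Blocks and supporting roots.}

\begin{definition}[Block]
For $C\ne R$, the \textbf{block} $B(C)$ consists of the cells of size $|C|$ that touch
$\pa C$. We put $B(R)=\{R\}$ and $S=\bigcup_{C\in I}B(C)$.
\end{definition}

If $\pa C$ has index $a$, then $B(C)$ consists of the at most $4^d$ cells of size $|C|$
with index in $\prod_i[2a_i-1,\,2a_i+2]$. Their parents lie in
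$N(\pa C)\subseteq B(\pa C)$. So the blocks of one component form at most $4^d$
uncompressed trees, hanging from the block of its root. The other cells of that block
are its \textbf{supporting roots}.

\begin{lemma}
\label{lem:block}
Let $D\in S\setminus\{R\}$ and $E\in N(D)$. Then some cell of $S\cap N(D)$ has the same
parent as $E$. Consequently, all stored cells are $2$-smooth.
\end{lemma}

\begin{proof}
Let $D\in B(C)$ with $C\in I$, and let $a$ be the index of $\pa C$. Coordinate $i$ of
the index of $E$ lies in $[2a_i-2,\,2a_i+3]$. Replace $2a_i-2$ by $2a_i-1$ and $2a_i+3$
by $2a_i+2$. This keeps the parent and gives a cell of $B(C)\cap N(D)$. So the virtual
tree contains $N(D)$, and Observation~\ref{obs:criterion} applies.
\end{proof}

For $D\in S\setminus\{R\}$, let $\up(D)$ be the smallest cell of $S$ that strictly
contains $D$. We call $D$ a \textbf{successor} of $\up(D)$. Because of the supporting
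roots, a node of $T^*$ may have several links, and these may be short. Their number,
however, is bounded.

\begin{lemma}
\label{lem:degree}
Each $F\in S$ has at most $24^d$ successors.
\end{lemma}

\begin{proof}
For each successor $D$, choose $C_D\in I$ with $D\in B(C_D)$. The parent of $C_D$
touches $F$ and is no larger than $F$. So $C_D$ lies in one of the at most $6^d$
children of cells of $N(F)$. Fix such a child $Q$, and let $L\in I$ be the $\lca$ of
all chosen cells in $Q$. If $C_D\subseteq Q$, then $D$ touches $\pa L$. The cell of
size $|L|$ that contains $D$ therefore belongs to $B(L)\subseteq S$. It lies strictly
inside $F$, so it equals $D$. Thus $Q$ accounts for at most $|B(L)|\le4^d$ successors.
\end{proof}

\subsection{Maintaining the compressed tree.}

Each $D\in S$ has a record with its coordinates, its children, $\up(D)$, a list of its
successors, level pointers to all cells of $S\cap N(D)$, and the number of $C\in I$
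with $D\in B(C)$. Each split cell of $T_1$ is linked to its record. For an arbitrary
cell $C$, let $\place(C)$ be the smallest cell of $S$ that contains $C$.

\begin{lemma}
\label{lem:walk}
Given $\place(C)$, we can find $\place(E)$ in $2^{\Oh(d)}$ time if $E$ is the parent of
$C$, a child of $C$, or a cell of $N(C)$.
\end{lemma}

\begin{proof}
Let $G=\place(C)$. The place of the parent is $G$ or $\up(G)$. The place of a child is
$G$ or a successor of $G$.

For $E\in N(C)$, let $G'\in N(G)$ be the cell that contains $E$. If $G'\in S$, a level
pointer leads to it. Otherwise, by Lemma~\ref{lem:block}, a level pointer leads to a
sibling $G''$ of $G'$, and $\place(G')=\up(G'')$. From $\place(G')$ we descend through
successors that contain $E$ for as long as possible. This ends at $\place(E)$. By
Lemma~\ref{lem:degree}, it remains to show that there are at most $d$ steps.

Each step reaches a cell $F\in S$ with $E\subseteq F$ and $|F|<|G|$. The cell of size
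$|F|$ that contains $C$ is not in $S$, so it lies outside the block that put $F$ in
$S$. Hence $C$ and $E$ lie on opposite sides of a hyperplane $x_i=t$ bounding this
block, where $t$ is $(2a_i-1)|F|$ or $(2a_i+3)|F|$. Since $C$ and $E$ touch, the axis
$i$ determines $t$. Since $t$ is an \emph{odd} multiple of $|F|$, it determines $|F|$.
So each axis accounts for at most one step.
\end{proof}

\begin{theorem}
\label{thm:compressed}
Let $T_1$ be a compressed quadtree. Its extension $T^*$ has at most $4^d|I|$ split
cells, and all its stored cells are $2$-smooth. As long as $I$ stays closed under
$\lca$, we can remove a cell from $I$, or add a cell whose place is given, in
$2^{\Oh(d)}$ worst-case time.
\end{theorem}

\begin{proof}
The size bound is immediate, and smoothness is Lemma~\ref{lem:block}.

To add $C$, first use Lemma~\ref{lem:walk} to find the places of the at most $7^d$
cells of size $|C|$ whose index is within $3$ of that of $C$ in each coordinate. These
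include $N(D)$ for every $D\in B(C)$. Then increment the counter of each $D\in B(C)$.
If $D$ has no record yet, create one as a successor of $\place(D)$, and give it the
successors of $\place(D)$ that lie in $D$. The new cells are disjoint, so they do not
affect each other's places. Finally set their level pointers, in both directions.

To remove $C$, visit $B(C)$ along level pointers and decrement the counters. When the
counter of $D$ reaches zero, hand its successors to $\up(D)$, and delete its record and
the pointers to it. Lemma~\ref{lem:degree} bounds the cost in both cases.
\end{proof}

This covers row II of Table~\ref{tab:ops}. A split or an upgrowing adds a child or the
parent of a cell of $I$, so Lemma~\ref{lem:walk} supplies its place. Only a new
component needs to be told its place. Even that is unnecessary if, as in~\cite{HKL},
every component keeps its own extension. We then run one copy of the structure per
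component, on its split cells and $R$, and a new copy starts from $S=\{R\}$.

\subsection{Inserting and deleting points.}

Here we use a single structure for all components, so that joining two components
needs no special treatment. Let $P\subset R$ be a set of $n$ points. Call a cell
\textbf{branching} if it is $R$, or if at least two of its children contain points. For
a branching cell $A\neq R$, take the smallest branching cell that strictly contains
$A$, and let $A^+$ be its child containing $A$. The region $A^+\setminus A$ contains no
points. If $|A^+|\ge\alpha|A|$, we link $A^+$ to $A$ and split $A$. Otherwise we split
all cells from $A^+$ down to $A$. This defines an $\alpha$-compressed quadtree $T_1$
that stores $P$ and has $\Oh(n\log\alpha)$ split cells.

Inserting a point $p$ can make only one cell branching, namely the smallest cell $C$
that contains $p$ and another point. (If $P$ is empty, take $C=R$.) The
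\textbf{fingers} of the insertion are its positions in the two trees: the smallest node
$X$ of $T_1$ that contains $p$, and $\place(C)$ in $T^*$.

\begin{theorem}
\label{thm:points}
We can maintain $T_1$ and its $2$-smooth extension $T^*$ in $2^{\Oh(d)}n\log\alpha$
space. Inserting a point given its fingers, or deleting a point given its leaf in
$T_1$, takes $2^{\Oh(d)}\log\alpha$ worst-case time. Without fingers, an insertion
takes $\Oh(d\log n)+2^{\Oh(d)}\log\alpha$ time.
\end{theorem}

\begin{proof}
If $X$ is an empty leaf, we store $p$ there and $I$ does not change. Otherwise $X$
holds a point or a link to a cell. Call this point or cell $Y$, so that $C=\lca(p,Y)$.
Then $I$ gains $C$, and also the cells from $X$ to $C$ or from $C$ to $Y$ if these
stretches are too short to be links. The new cells form a path of $\Oh(\log\alpha)$
cells through $C$. We add $C$ first and work outwards, using Lemma~\ref{lem:walk} and
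Theorem~\ref{thm:compressed}. Each intermediate set consists of nonempty cells and
includes all branching cells, so it is closed under $\lca$.

Since $T_1$ depends only on $P$, a deletion takes the same steps in reverse. Now $C$ is
the parent of the leaf of $p$, and we find the path by inspecting $\Oh(\log\alpha)$
nodes above and below $C$.

To find fingers, we list each of $I$ and $S$ in depth-first order, with an opening and
a closing entry for every cell. A query point or cell is compared with an entry by one
$\lca$ computation. The last entry up to the position where the query would open
belongs either to the smallest listed cell containing the query, or to a successor of
that cell. We keep both lists in the search trees of Brodal et al.~\cite{BLMTT}. These
use linear space on a pointer machine, search with logarithmically many comparisons,
and insert or delete at a known position in constant worst-case time. The positions
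for a new cell are found by comparing it with the listed cell above it and that cell's
successors.
\end{proof}

\section{Alignment and fingers.}
\label{sec:alignment}

Theorem~\ref{thm:main} uses no coordinates and no assumptions beyond those
of~\cite{HKL}. Theorem~\ref{thm:points} makes two further assumptions.

\paragraph*{The floor function}

On a Real RAM without floor, computing an aligned cell by repeated halving takes time
proportional to its depth. In~\cite[Section~7]{HKL} it is claimed that this cost can be
avoided by gradually relocating components. We do not prove that claim. De Berg,
Conradi, van der Hoog and Rotenberg~\cite{BCHR} report that~\cite{HKL} was corrected
in~\cite[Section~7.7]{Thesis} by restricting the compressed links, which leaves the
time unbounded on arbitrary real input. They find that none of the constructions they
survey establishes even sublinear worst-case insertion time for a compressed quadtree
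in this model. Their own tree, with $\Oh(\log n)$ update time, lets cells extend beyond
their parents.

\paragraph*{The second finger}

If every cell of $T^*$ has a single record, the finger into $T_1$ is not enough. The
following example adapts one from~\cite[Section~8]{HKL}. Let $d=1$ and
$P=\{\frac12\}\cup\{\frac12-2^{-j}:1\le j\le n+1\}$. For $j\le n$, the cell
$M_j=[\frac12,\frac12+2^{-j})$ touches a branching cell of its own size, so it has a
record. Inserting $\frac12+2^{-j-1}$ adds $M_j$ to $I$, and the update must reach that
record. All $n$ choices of $j$ have the same finger $[\frac12,1)$ in $T_1$. A pointer
machine can reach only $2^{\Oh(t)}$ records within $t$ steps, so some choice takes
$\Omega(\log n)$ time.

\begin{thebibliography}{99}\small

\bibitem{BY} H. Bennett and C. Yap. Amortized analysis of smooth quadtrees in all
dimensions. \emph{Computational Geometry} 63:20--39, 2017.

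\bibitem{BCKO} M. de Berg, O. Cheong, M. van Kreveld and M. Overmars.
\emph{Computational Geometry: Algorithms and Applications}. Third edition, Springer,
2008.

\bibitem{BCHR} S. de Berg, J. Conradi, I. van der Hoog and E. Rotenberg. Dynamic
quadtrees and the Real-RAM. arXiv:2611.41285, 2026.

\bibitem{BC} M. J. Berger and P. Colella. Local adaptive mesh refinement for shock
hydrodynamics. \emph{J. Comput. Phys.} 82:64--84, 1989.

\bibitem{BEG} M. Bern, D. Eppstein and J. Gilbert. Provably good mesh generation.
\emph{J. Comput. Syst. Sci.} 48:384--409, 1994.

\bibitem{BLMTT} G. S. Brodal, G. Lagogiannis, C. Makris, A. Tsakalidis and K. Tsichlas.
Optimal finger search trees in the pointer machine. \emph{J. Comput. Syst. Sci.}
67:381--418, 2003.

\bibitem{HP} S. Har-Peled. \emph{Geometric Approximation Algorithms}. American
Mathematical Society, 2011.

\bibitem{Thesis} I. van der Hoog. PhD thesis, Utrecht University, 2022. Cited as
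described in~\cite{BCHR}.

\bibitem{HKL} I. van der Hoog, E. Khramtcova and M. L\"offler. Dynamic smooth
compressed quadtrees. In \emph{Proc. 34th SoCG}, LIPIcs 99, 45:1--45:15, 2018. Section
numbers refer to the full version, arXiv:1712.05591.

\bibitem{LSS} M. L\"offler, J. A. Simons and D. Strash. Dynamic planar point location
with sub-logarithmic local updates. In \emph{Proc. WADS}, 2013. Full version
arXiv:1204.4714.

\bibitem{Moore} D. Moore. The cost of balancing generalized quadtrees. In \emph{Proc.
3rd ACM Symposium on Solid Modeling and Applications}, 305--312, 1995.

\bibitem{Samet} H. Samet. \emph{The Design and Analysis of Spatial Data Structures}.
Addison-Wesley, 1990.

\end{thebibliography}

\appendix

\section{The layered tree of van der Hoog, Khramtcova and L\"offler.}
\label{app:layers}

In~\cite{HKL}, layer $1$ is $T_1$, and layer $j+1$ is the least set of new cells that
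makes layer $j$ $2^j$-smooth. The children of a split cell $C$ are $2^j$-smooth exactly
when every neighbor of $C$ of size at least $2^j|C|$ is split. So the split cells $J_j$
of the first $j$ layers are given by $J_1=I$ and
\[
J_{j+1}=J_j\cup\{D : D\text{ neighbors some }C\in J_j\text{ with }|D|\ge2^j|C|\}.
\]
Each $J_j$ is closed under parents, because the parent of such a $D$ contains or
neighbors $C$. The proof below keeps the idea of~\cite[Section~5]{HKL}, that a chain
cannot use an axis twice.

\begin{theorem}
$J_{d+2}=J_{d+1}$. That is, the cells of layer $d+1$ are already
$2^{d+1}$-smooth.\footnote{As printed, the statement in~\cite{HKL} also forbids a size
ratio of exactly $2^{d+1}$ between neighboring leaves of layer $d+1$. Smoothness does
not need this, and it can fail. Take $d=1$, rescale $R$ to $[0,16)$, and let $I$ consist
of $[5,6)$ and its ancestors. Then $[7,8)$ and $[8,12)$ are both leaves of layer $2$.}
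\end{theorem}

\begin{proof}
Otherwise there are cells $C_1,\dots,C_{d+2}$ such that $C_j$ first appears in $J_j$,
and $C_{j+1}$ is a neighbor of $C_j$ of size at least $2^j|C_j|$. In step $j$, the
projections of $C_j$ and $C_{j+1}$ are adjacent on one axis and nested on the others.
There are $d+1$ steps, so two steps $a<b$ use the same axis $i$, with no use of $i$
between them.

For $a<j\le b$, let $C'_j$ be the cell obtained by sliding $C_j$ along axis $i$ until
its projection contains that of $C_a$. Then $C'_{a+1}$ contains $C_a$ and so lies in
$J_a$. Consecutive cells $C'_j$ are still neighbors, so by induction
$C'_b\in J_{b-1}$. In particular $C'_b\ne C_b$. Their projections on axis $i$ contain
those of $C_a$ and $C_{a+1}$ respectively, so $C'_b$ is a neighbor of $C_b$ along axis
$i$, and so is $C_{b+1}$.

If these two lie on the same side of $C_b$, then $C_{b+1}$ contains $C'_b$ and lies in
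$J_{b-1}$. If they lie on opposite sides, then $C'_b$ is a sibling of $C_b$, because
the larger cell $C_{b+1}$ lies outside the parent of $C_b$. That parent is then in
$J_{b-1}$, and it neighbors $C_{b+1}$, which is at least $2^{b-1}$ times as large. In
both cases $C_{b+1}\in J_b$, a contradiction.
\end{proof}

\end{document}
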